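\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathsf{E}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\CFB}{C_{\mathrm{FB}}}

\title{When Is the Capacity of a Hot Channel Bounded?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the additive noise channel whose noise variance is a weighted sum of the earlier input powers. For nonincreasing weights, we show that the capacity is bounded in the input power if, and only if, the weights can be collected into consecutive groups of nondecreasing length whose sums decay at most geometrically. The same groupings give the capacity, with or without feedback, up to an error that is logarithmic in the capacity itself. For the weights $\exp(-c\ell^\kappa)$, $\kappa>1$, we determine the capacity up to a term that vanishes at high power. For the weights $\rho^\ell$ we determine its supremum up to a term that vanishes with $\rho$.
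\end{abstract}

\section{Introduction}
A transmitter on a chip warms its own receiver, so the power spent on one symbol returns as noise on later ones. Koch, Lapidoth, and Sotiriadis modeled this by a noise variance in which the input power of $\ell$ steps ago has weight $\alpha_\ell$. They proved in \cite{hot} that the capacity is bounded in the power if $\liminf\alpha_{\ell+1}/\alpha_\ell>0$. They also proved that it is unbounded if $\alpha_{\ell+1}/\alpha_\ell\to0$ or, more generally, if $\alpha_\ell^{1/\ell}\to0$. The journal version \cite{heat} extends this to noise with memory. It singles out nonincreasing weights as the physically reasonable case, and it comments on the difficulty of finding a condition that is both necessary and sufficient. Related conditions for multipath fading appear in \cite{multipath}.

We give an explicit necessary and sufficient condition for all nonincreasing weights, together with the growth of the capacity when it is unbounded. The condition is not a decay rate: for staircase-shaped weights the threshold turns out to be a tower of exponentials.

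\subsection{Channel Model}
The output at time $k=1,2,\ldots$ is
\begin{equation}
Y_k=X_k+\Bigl(\sigma^2+\sum_{j=1}^{k-1}\alpha_{k-j}X_j^2\Bigr)^{1/2}U_k .
\end{equation}
The $U_k$ are independent and identically distributed (IID) and independent of the message. They have zero mean, unit variance, a density $f$, and differential entropy $h(U)>-\infty$. No fourth moment is required. Unless stated otherwise,
\[
\alpha_1\ge\alpha_2\ge\cdots\ge0 .
\]
The input $X_k$ is a function of the uniformly distributed message $M$ or, with feedback, of $(M,Y_1^{k-1})$. A code of block-length $n$ must satisfy $\sum_{k=1}^n\E X_k^2\le nP$. By scaling we take $\sigma^2=1$, so $\SNR=P$. We write
\[
p_k=X_k^2,\qquad N_k=1+\sum_{j<k}\alpha_{k-j}p_j,\qquad T_k=N_k+p_k .
\]

\subsection{Capacity}
Let $C(\SNR)$ and $\CFB(\SNR)$ be the suprema of the rates, in nats per channel use, at which the error probability can be driven to zero without and with feedback. Then $C\le\CFB$. By Fano's inequality, any asymptotic upper bound on $\frac1nI(M;Y_1^n)$ that holds for all feedback codes also bounds $\CFB$. We use $t^\pm=\max\{\pm t,0\}$ and $\log^\pm t=(\log t)^\pm$.

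\subsection{The Main Results}
A \emph{grouping} is a sequence of positive integers $d_1\le d_2\le\cdots$. Its starting points and its sums are
\[
L_1=1,\qquad L_{i+1}=L_i+d_i,\qquad a_i=\sum_{\ell=L_i}^{L_{i+1}-1}\alpha_\ell .
\]
Note that $L_i\ge i$. Define
\begin{equation}
\Theta(\SNR)=\inf_{\text{groupings}}\ \sup_{i\ge1}\ \frac1i\log^+\frac1{a_i+1/\SNR}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\{\alpha_\ell\}$ be nonincreasing.

i) Each of $C$ and $\CFB$ is bounded in the SNR if, and only if,
\begin{equation}\label{eq:crit}
\text{there are a grouping and a $\rho\in(0,1)$ such that $a_i\ge\rho^i$ for all $i$.}
\end{equation}

ii) At every SNR, with $\Theta=\Theta(\SNR)$,
\begin{equation}\label{eq:bounds}
\tfrac12\Theta-\tfrac12\log(1+\Theta)-5\le C\le\CFB\le\tfrac12\Theta+\tfrac32\log(1+\Theta)+K,
\end{equation}
where $K$ depends only on $h(U)$ and $\max\{1,\alpha_1\}$. In particular, if \eqref{eq:crit} fails, then $C\sim\CFB\sim\Theta/2$ as $\SNR\to\infty$.
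\end{theorem}

No search over groupings is needed. Given thresholds $t_1,t_2,\ldots$, the \emph{greedy rule} sets $d_0=1$ and takes for $d_i$ the least integer $\ge d_{i-1}$ that makes $a_i\ge t_i$. It stops at step $i$ if there is none. If some grouping meets the first $m$ thresholds, then so does the greedy rule. Indeed, moving an interval to the left cannot decrease its sum, so by induction the greedy groups start no later and are no longer than those of the given grouping.

\begin{remark}
Taking $d_i=1$ shows that $\alpha_\ell\ge\rho^\ell$ implies a bounded capacity. Since $a_i\le\sum_{\ell\ge i}\alpha_\ell$, the capacity is unbounded if $\liminf_L(\sum_{\ell\ge L}\alpha_\ell)^{1/L}=0$. For nonincreasing weights these two special cases already contain both parts of \cite[Thm.~1]{hot}. Moreover, our proof of the lower bound in \eqref{eq:bounds} uses only upper bounds on the noise variance. That bound therefore holds for every bounded nonnegative sequence, with $\Theta$ computed from the envelope $\sup_{j\ge\ell}\alpha_j$.
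\end{remark}

For the two profiles that serve as examples in \cite[Sec.~4.2]{heat}, we obtain a vanishing error.

\begin{theorem}\label{thm:sharp}
Both statements below hold for $C$ and for $\CFB$.

i) If $\alpha_\ell=\exp(-c\ell^\kappa)$ with $c>0$ and $\kappa>1$, then, as $\SNR\to\infty$,
\begin{equation}
C(\SNR)=\max_{L\in\{1,2,\ldots\}}\frac{\min\{cL^\kappa,\log\SNR\}}{2L}+o(1).
\end{equation}

ii) If $\alpha_\ell=\rho^\ell$, then, as $\rho\downarrow0$,
\begin{equation}
\sup_{\SNR>0}C(\SNR)=\frac12\log\frac1\rho+\log\log\frac1\rho+1-h(U)+o(1).
\end{equation}
\end{theorem}

By Part i), equally spaced pulses as in \cite{hot} are optimal up to $o(1)$ for these weights, whatever the noise law. In Part ii) we have $\Theta\le\log(1/\rho)$, so an error of order $\log\Theta$ in \eqref{eq:bounds} cannot be avoided.

The theorems are proved in Sections~\ref{sec:main} and~\ref{sec:sharp}. Section~\ref{sec:beyond} treats staircase weights and the role of monotonicity.

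\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We prove the upper bound in \eqref{eq:bounds}, then the lower bound, and finally deduce Part i). We shall use the Donsker--Varadhan formula \cite[Lemma~1.4.3]{de}: for probability laws $Q,Q'$ on $\mathbb R$,
\begin{equation}\label{eq:DV}
D(Q\|Q')=\sup_\varphi\bigl\{\E_Q\varphi-\log\E_{Q'}e^\varphi\bigr\},
\end{equation}
where $\varphi$ may range over either the bounded measurable or the bounded continuous functions.

\subsection{Upper Bound}
The main task is to bound
\[
G_n=\frac1n\sum_{k=1}^n\E\log\frac{T_k}{N_k}.
\]
We begin with an elementary inequality.

\begin{lemma}\label{lem:gap}
If $B_1,\ldots,B_m\ge0$, $D_1,\ldots,D_m\ge1$, and $\gamma\ge0$, then
\[
\sum_{b=1}^m\log\Bigl(1+\frac{B_b}{D_b}\Bigr)\le m(\gamma+\log2)+\log\Bigl(1+\sum_bB_b\Bigr)+\sum_{r\ge1}e^{-\gamma r}\sum_{b\le m-r}\frac{B_b}{D_{b+r}}.
\]
\end{lemma}
\begin{IEEEproof}
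Let $b_1<\cdots<b_s$ be the indices with $B_b>D_b$. If there are none, the claim is clear. Otherwise the left-hand side is at most
\[
m\log2+\sum_{u=1}^s\log\frac{B_{b_u}}{D_{b_u}}=m\log2+\log\frac{B_{b_s}}{D_{b_1}}+\sum_{u<s}\log\frac{B_{b_u}}{D_{b_{u+1}}}.
\]
Bound the $u$-th term of the last sum using $\log t\le\gamma r+te^{-\gamma r}$ with $r=b_{u+1}-b_u$. These values of $r$ add up to at most $m$.
\end{IEEEproof}

\begin{lemma}\label{lem:gain}
Let $\theta>\Theta(P)$. For all sufficiently large $n$, every input that meets the power constraint satisfies $G_n\le\theta+\log(1+\theta)+6$.
\end{lemma}
\begin{IEEEproof}
Fix a grouping with $a_i+1/P\ge e^{-i\theta}$ for all $i$. Put $p_k=0$ for $k>n$, and define
\[
W_k(L)=1+\sum_{j\le k}\alpha_{L+k-j}p_j,\qquad y(L)=\frac1n\sum_{k=1}^n\E\frac{p_k}{W_k(L)},\qquad Z=\sup_ie^{-i\theta}y(L_i).
\]
Thus $W_k(L)$ is the noise variance at time $k+L$ if the transmitter falls silent after time $k$. The function $y$ is nondecreasing and at most $P$, so $Z$ is finite. We shall bound $Z$ in terms of itself.

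If $e^{-i\theta}<2/P$, then $e^{-i\theta}y(L_i)\le2$. Fix one of the finitely many other indices $i$. Write $L=L_i$, $d=d_i$, and $a=e^{-i\theta}/2$, so that $a_i\ge a$. Divide time into the frames $\mathcal F_b=\{(b-1)d+1,\ldots,bd\}$, $1\le b\le m=\lceil n/d\rceil$, and let
\[
B_b=\frac ad\sum_{j\in\mathcal F_b}p_j,\qquad D_b=W_{(b-1)d}(L+d).
\]
We claim that
\begin{equation}\label{eq:frame}
\sum_{k\in\mathcal F_b}\frac{p_k}{W_k(L)}\le\frac{2d}a\log\Bigl(1+\frac{B_b}{D_b}\Bigr).
\end{equation}
By monotonicity there are $\delta_1,\ldots,\delta_d\ge0$ with $\alpha_{L+\ell}=\sum_{s>\ell}\delta_s$ for $0\le\ell<d$. The numbers $\omega_s=s\delta_s/a_i$ sum to one. For $k\in\mathcal F_b$, let $Q_s(k)$ be the sum of $p_j$ over $j\in\mathcal F_b$ with $k-s<j\le k$. Then
\[
W_k(L)\ge D_b+\sum_s\delta_sQ_s(k)\ge\sum_s\omega_s\Bigl(D_b+\frac asQ_s(k)\Bigr).
\]
Since $1/t$ is convex, it suffices to prove \eqref{eq:frame} with $W_k(L)$ replaced by $D_b+\frac asQ_s(k)$ for a fixed $s$. Cut the frame into $v=\lceil d/s\rceil$ intervals of length at most $s$. On each interval, $Q_s(k)$ is at least the running sum of the powers. An interval of total power $e_0$ therefore contributes at most
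\[
\int_0^{e_0}\frac{dt}{D_b+at/s}=\frac sa\log\Bigl(1+\frac{ae_0}{sD_b}\Bigr).
\]
Summing over the intervals and using the concavity of the logarithm and $d\le sv\le2d$ gives \eqref{eq:frame}.

For $j\in\mathcal F_b$ we have $(b+r)d-j<(r+1)d$. Also $L+(r+1)d\le L_{i+r+1}$, because the group lengths do not decrease. Hence
\[
D_{b+r}\ge W_j\bigl(L+(r+1)d\bigr)\ge W_j(L_{i+r+1}),
\]
and so $\E\sum_bB_b/D_{b+r}\le\frac ad\,n\,y(L_{i+r+1})$. Now sum \eqref{eq:frame} over $b$, apply Lemma~\ref{lem:gap} with $\gamma=2\theta+2$, and take expectations. This yields
\[
e^{-i\theta}y(L_i)\le4\Bigl[\frac{md}n(\gamma+\log2)+\frac dn\log(1+nP)\Bigr]+2Z\sum_{r\ge1}e^{-\gamma r+(r+1)\theta}.
\]
For large $n$ the bracket is at most $2\theta+3$. The last sum is at most $\sum_re^{-2r}<1/4$. Thus $Z\le8\theta+12+Z/2$, and consequently $Z\le Z_0=24(1+\theta)$.

Finally, apply Lemma~\ref{lem:gap} with $B_k=p_k$, $D_k=N_k$, and $\gamma=\theta+\log(2Z_0)$. Since $N_{k+r}\ge W_k(r)$ and $y(r)\le y(L_r)\le Z_0e^{r\theta}$,
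\[
G_n\le\theta+\log(4Z_0)+\frac{\log(1+nP)}n+Z_0\sum_{r\ge1}(2Z_0)^{-r}.
\]
The last term is at most $1$, and $\log96<5$.
\end{IEEEproof}

The noise level itself can carry information. To control this part we predict the size of an output from an earlier output, as in \cite{hot}. Let $V_k=\log|Y_k|$, $V_0=0$, and $T_0=1$. We have
\begin{equation}\label{eq:cond}
h(Y_k|M,Y_1^{k-1})=\tfrac12\E\log N_k+h(U).
\end{equation}
Passing to the sign and the logarithm of $|Y_k|$ gives
\[
h(Y_k|Y_1^{k-1})\le\log2+\E V_k+h(V_k-V_{k-1}),
\]
and Jensen's inequality gives $\E V_k\le\frac12\E\log T_k$. By the chain rule,
\begin{equation}\label{eq:info}
\frac1nI(M;Y_1^n)\le\frac{G_n}2+\log2-h(U)+\frac1n\sum_{k=1}^nh(V_k-V_{k-1}).
\end{equation}

We next show that, for a constant $K_0$ depending only on $h(U)$,
\begin{equation}\label{eq:K0}
\E\bigl|V_k-\tfrac12\log T_k\bigr|\le K_0 .
\end{equation}
This is a variant of \cite[Lemma~6.7]{lm}. Given $(M,Y_1^{k-1})$, we have $Y_k/\sqrt{T_k}=z+vU$ with $z^2+v^2=1$ and $v>0$. Always $|z+vU|\le1+|U|$. If $v(1+|U|)\le\frac12$, then $|z+vU|\ge\frac12$. Otherwise $|z+vU|\ge|U+z/v|/(2+2|U|)$. Hence
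\[
\bigl|\log|z+vU|\bigr|\le\log(2+2|U|)+\log^-|U+z/v|.
\]
The first term has mean at most $\log4$. For the second, use \eqref{eq:DV} with $Q'$ standard Gaussian and with truncations of $\varphi(u)=\frac12\log^-|u+z/v|$. Since $\E_{Q'}e^\varphi\le3$, its mean is at most $\log(2\pi e)-2h(U)+2\log3$. This proves \eqref{eq:K0}.

Let $\beta=\max\{1,\alpha_1\}$. Monotonicity gives $N_k\le\beta T_{k-1}$, so
\[
(\log T_k-\log T_{k-1})^+\le\log\beta+\log(T_k/N_k).
\]
As $T_n\ge T_0$, the total decrease of $\log T_k$ is at most its total increase. Together with \eqref{eq:K0}, this gives
\[
\frac1n\sum_k\E|V_k-V_{k-1}|\le2K_0+\log\beta+G_n .
\]
The bound $h(V)\le\log(2e\,\E|V|)$ and Jensen's inequality now turn \eqref{eq:info} into
\[
\frac1nI(M;Y_1^n)\le\frac{G_n}2+\log\bigl(4e(2K_0+\log\beta+G_n)\bigr)-h(U).
\]
The upper bound in \eqref{eq:bounds} follows from Lemma~\ref{lem:gain} on letting $\theta\downarrow\Theta$.

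\subsection{Lower Bound}
The channel is not stationary, so we first derive a coding lemma by the usual random-coding argument.

\begin{lemma}\label{lem:code}
Let $\mathcal A_n\subseteq\{1,\ldots,n\}$ satisfy $|\mathcal A_n|/n\to\nu>0$. Let $\mathcal X_n\subseteq\mathbb R^{\mathcal A_n}$ be a set of positive measure whose elements, padded with zeros, satisfy $\sum_kx_k^2\le nP$. Then
\[
C(P)\ge\liminf_{n\to\infty}\frac1n\log\mathcal V_n-\nu h(U),\qquad\text{where }\ \mathcal V_n=\int_{\mathcal X_n}\prod_{k\in\mathcal A_n}N_k(x)^{-1/2}\,dx .
\]
\end{lemma}
\begin{IEEEproof}
Draw the codewords independently with density proportional to the integrand. Let $\mathcal T$ be the set of $u\in\mathbb R^{\mathcal A_n}$ with $\prod_kf(u_k)\ge e^{-|\mathcal A_n|(h(U)+\epsilon)}$. Its volume is at most $e^{|\mathcal A_n|(h(U)+\epsilon)}$. The decoder looks for a unique codeword $x$ whose residuals $u_k=(y_k-x_k)/\sqrt{N_k(x)}$ form a point of $\mathcal T$.

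By the law of large numbers, the transmitted codeword passes this test with probability tending to one. For fixed $y$, the map $x\mapsto u$ is a triangular bijection whose Jacobian has modulus $\prod_kN_k(x)^{-1/2}$. Any other codeword therefore passes with probability at most $\mathrm{vol}(\mathcal T)/\mathcal V_n$. Apply the union bound and let $\epsilon\downarrow0$.
\end{IEEEproof}

In particular, suppose that $0\le\pi_k\le P$ is a periodic sequence whose support has density $\nu>0$, and that on this support
\begin{equation}\label{eq:Gamma}
\frac1{\pi_k}\Bigl(1+\sum_{j<k}\alpha_{k-j}\pi_j\Bigr)\le\frac1\Gamma .
\end{equation}
Taking for $\mathcal X_n$ the box $|x_k|\le\sqrt{\pi_k}$ and using $h(U)\le\frac12\log(2\pi e)$, we obtain
\begin{equation}\label{eq:rate}
C(P)\ge\nu\bigl(\tfrac12\log\Gamma-1\bigr).
\end{equation}

We build $\{\pi_k\}$ from nested ramps. While the power grows exponentially, old symbols count little against new ones. Each ramp ends in a pause, after which the power can start low again. Staggered powers are also used in the power chains of \cite{chains}; here the greedy rule dictates the time scales.

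The lower bound is trivial if $\Theta\le5$, so let $5\le\theta<\Theta(P)$. Run the greedy rule with $t_i=e^{-i\theta}$. It must stop at some step $m$ with $e^{m\theta}<P$. Otherwise we could complete it to a grouping with $a_i+1/P\ge e^{-i\theta}$ for all $i$, contradicting $\theta<\Theta(P)$. Thus
\begin{equation}\label{eq:stop}
\sum_{\ell\ge L_m}\alpha_\ell\le e^{-m\theta},\qquad \frac1P\le e^{-m\theta}.
\end{equation}
Let $i_1<\cdots<i_{s-1}$ be the indices $i<m$ with $d_i>d_{i-1}$. Set $i_s=m$ and $g_u=L_{i_u}$. Then $g_1=i_1$ and $g_{u+1}\le i_{u+1}d_{i_u}$.

For $u<s$, group $i_u$ has at least two terms and would miss its threshold without the last one. Hence $a_{i_u}\le2e^{-i_u\theta}$. Later intervals of the same length have no larger sum, so for every $\eta>0$
\begin{equation}\label{eq:tilt}
\sum_{\ell\ge g_u}\alpha_\ell e^{-\eta\ell}\le\frac{a_{i_u}}{1-e^{-\eta d_{i_u}}}\le2e^{-i_u\theta}\Bigl(1+\frac1{\eta d_{i_u}}\Bigr),\qquad u<s.
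\end{equation}

Put $q_1=g_1$. For $2\le u\le s$, let $q_u$ be the least multiple of $q_{u-1}$ that is at least $u^2\theta g_u$, and let $\eta_u=(i_u-i_{u-1})/q_u$. Put $\eta_{s+1}=0$. By induction $q_u\le u^3\theta g_u$. Since $u\le i_u$, it follows that
\begin{equation}\label{eq:slope}
\frac1{\eta_{u+1}d_{i_u}}\le\frac{(u+1)^3\theta\,i_{u+1}}{i_{u+1}-i_u}\le\theta(1+i_u)^4\le\theta e^{3i_u},\qquad u<s.
\end{equation}

Let $[k]_u\in\{0,\ldots,q_u-1\}$ be the residue of $k$ modulo $q_u$. Call $k$ \emph{active} if $[k]_1=0$ and $[k]_u<q_u-g_u$ for $2\le u\le s$. Set
\[
\pi_k=P\exp\Bigl(-\sum_{u=2}^s\eta_u\bigl(q_u-[k]_u\bigr)\Bigr)
\]
at active times, and $\pi_k=0$ otherwise. At active times $Pe^{-m}\le\pi_k\le P$. The condition at level $u\ge2$ removes at most a fraction $g_u/q_u\le1/(u^2\theta)$ of the multiples of $q_1$. Therefore
\[
(1-1/\theta)/i_1\le\nu\le1/i_1 .
\]

Let $j<k$ be active, and let $u$ be the largest level with $\lfloor j/q_u\rfloor\ne\lfloor k/q_u\rfloor$. Then $k-j\ge g_u$. At the levels $v>u$ we have $[k]_v-[j]_v=k-j$. The levels $2,\ldots,u$ together change $\log\pi$ by at most $i_u-i_1$. Hence
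\[
\pi_j/\pi_k\le\exp\bigl(i_u-\eta_{u+1}(k-j)\bigr).
\]
By \eqref{eq:stop}--\eqref{eq:slope}, the left-hand side of \eqref{eq:Gamma} is thus at most
\[
\frac{e^m}P+\sum_{u=1}^se^{i_u}\sum_{\ell\ge g_u}\alpha_\ell e^{-\eta_{u+1}\ell}\le4\theta\sum_{u=1}^se^{-i_u(\theta-4)}\le7\theta e^{-i_1(\theta-4)}.
\]
Now \eqref{eq:rate} gives
\[
C(P)\ge\Bigl(1-\frac1\theta\Bigr)\frac{\theta-4}2-\frac12\log(7\theta)-1\ge\frac\theta2-\frac12\log\theta-5 .
\]
Letting $\theta\uparrow\Theta(P)$ completes the proof of Part ii).

\subsection{Bounded and Unbounded Capacity}
By \eqref{eq:bounds}, either capacity is bounded if, and only if, $\Theta$ is bounded. Condition \eqref{eq:crit} implies $\Theta\le\log(1/\rho)$.

Conversely, suppose that $\Theta(P)<\theta$ for all $P$. For each $m$, the choice $P=2e^{m\theta}$ yields a grouping with $a_i\ge e^{-i\theta}/2$ for $i\le m$. The greedy rule with these thresholds therefore never stops, and \eqref{eq:crit} holds with $\rho=e^{-\theta}/2$. This proves Part i).

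\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{Faster-than-Geometric Decay}
Let $w(t)=ct^\kappa$, $\alpha_0=1$, $S=\log P$, and $\Lambda=(S/c)^{1/\kappa}$. Put $\Phi=\max_L\min\{w(L),S\}/L$. For large $P$ the maximum is attained at some $L\in\{\lfloor\Lambda\rfloor,\lceil\Lambda\rceil\}$, and
\[
S/(\Lambda+1)\le\Phi\le S/\Lambda .
\]
Use power $P$ at the multiples of this $L$. Since $\alpha_{jL}\le\alpha_L^j$, condition \eqref{eq:Gamma} holds for large $P$ with $\Gamma=\frac13e^{\min\{w(L),S\}}$. By \eqref{eq:rate}, $C(P)\ge\Phi/2-O(1/\Lambda)$.

For the converse we reveal to the receiver an accurate description of $T_k$. We then show that inputs for which this description is long must cool the channel too slowly.

\emph{1) The output density.} Fix $\epsilon>0$. Apply \eqref{eq:DV} to the law of $U$ and the Cauchy law. This yields a density $q$, equal to the Cauchy density times $e^\varphi$ with $\varphi$ bounded and continuous, such that $\E[-\log q(U)]\le h(U)+\epsilon$. By dominated convergence,
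\[
H(z,v)=\E[-\log q(z+vU)]
\]
is continuous. Choose $0<\delta<1/2$ with $\delta^2\le\epsilon$ such that $H(z,v)\le h(U)+2\epsilon$ whenever $z^2\le\delta^2e^{3\delta}$, $v>0$, and $1-\delta^2\le v^2\le e^{3\delta}$. From now on $P$ is large. Constants in $O(\cdot)$ do not depend on $P$, on $n$, or on the code.

\emph{2) Leaders.} Let
\[
\mu_k=\log^+\max_{j\le k}\alpha_{k-j}p_j,\qquad\mu_k'=\log^+\max_{j<k}\alpha_{k-j}p_j,
\]
with $\mu_1'=0$. Time $k$ is \emph{cold} if $\mu_k=0$. Otherwise its \emph{leader} is the largest maximizing $j$, and its \emph{age} is $\lambda_k=k-j$. A time of age zero is a \emph{pulse}. Unless $k$ is a pulse, $\mu_k=\mu_k'$. A cold time is followed by a cold time or by a pulse. Since $w$ is convex, $\alpha_{k-j'}/\alpha_{k-j}$ is nonincreasing in $k\ge j$ when $j'<j$. Hence the leader never moves backwards.

Call $k$ \emph{exceptional} if $T_k>P\Lambda^{\kappa+1}$ or $\sum_{\ell>2\Lambda}\alpha_\ell p_{k-\ell}>1$. Averaged over $k$, the mean of $T_k$ is $O(P)$ and the mean of the latter sum is $O(P^{1-2^\kappa})$. By Markov's inequality, the expected fraction of exceptional times is $O(\Lambda^{-\kappa-1})$. Using $\log T_k\le\log(P\Lambda^{\kappa+1})+T_k/(P\Lambda^{\kappa+1})$, we obtain
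\begin{equation}\label{eq:exc}
\E\sum_{k\text{ exceptional}}(S+\log T_k)=O(n/\Lambda).
\end{equation}

\emph{3) The description.} Split $\{1,\ldots,n\}$ into \emph{runs}. Each cold or exceptional time is a run by itself. The other, \emph{ordinary} runs are the maximal remaining intervals with a common leader. Let $R$ be the number of runs.

In an ordinary run with leader $j$, write
\[
T_k=\alpha_{k-j}p_j(1+E_k+F_k),
\]
where $E_k$ comes from the inputs before $j$, and $F_k$ from the inputs after $j$ and the ambient term $1$. Along the run, $E_k$ is nonincreasing and $F_k$ is nondecreasing. As $k$ is neither cold nor exceptional,
\[
\lambda_k\le2\Lambda,\qquad 1+E_k+F_k\le2\Lambda+3,\qquad 0<\log p_j=O(S).
\]
Let $Z_k$ consist of $\lambda_k$ and of the three numbers $\log p_j$, $\log(1+E_k)$, $\log(1+F_k)$, each rounded down to a multiple of $\delta$. At cold or exceptional times, let $Z_k$ be $\log T_k$ rounded in the same way. Then $Z_k$ is a function of $(M,Y_1^{k-1})$. Substituting the rounded values, it determines a number $\tau_k>0$ with $\tau_k^2\le T_k\le e^{3\delta}\tau_k^2$.

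Within an ordinary run the three rounded numbers change only $O(\log\Lambda)$ times. Encode by a flag, of assigned probability $1-1/\Lambda$, the event that the age has grown by one and these numbers are unchanged. In all other cases spell out $Z_k$. This costs $O(\log\Lambda)$ nats, plus $O(\log T_k)$ at exceptional times. By \eqref{eq:exc}, the entropy of $Z_1^n$ is therefore at most
\begin{equation}\label{eq:HZ}
O(\log^2\Lambda)\,\E R+O(n/\Lambda).
\end{equation}

Call $k$ \emph{loud} if $p_k>\delta^2T_k$. At a loud time that is not the first of its run, $F_k-F_{k-1}\ge\delta^2(1+F_k)$, so $\log(1+F_k)$ grows by at least $\delta^2$. Hence there are $O(R\log\Lambda)$ loud times.

Write $Y_k/\tau_k=z_k+v_kU_k$, where $z_k=X_k/\tau_k$ and $v_k=\sqrt{N_k}/\tau_k$ are independent of $U_k$. By the chain rule, $I(M;Y_1^n)$ is at most the entropy of $Z_1^n$ plus
\[
\sum_k\bigl[h(Y_k|Z_k)-h(Y_k|M,Y_1^{k-1})\bigr]\le\sum_k\E\Bigl[\frac12\log\frac{T_k}{N_k}+H(z_k,v_k)-h(U)\Bigr].
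\]
Here we used \eqref{eq:cond} and the density $q(\cdot/\tau_k)/\tau_k$. The last bracket is at most $3\epsilon$ if $k$ is not loud. It is always at most $\frac12(\mu_k-\mu_k')+O(1)$, because $p_k\le e^{\mu_k}$, $N_k\ge e^{\mu_k'}$, and $z_k^2+v_k^2\le e^{3\delta}$. With \eqref{eq:HZ} we obtain, for some positive $A=O(\log^2\Lambda)$,
\begin{equation}\label{eq:genie}
I(M;Y_1^n)\le\frac12\E\Bigl[\sum_k(\mu_k-\mu_k')+AR\Bigr]+3\epsilon n+O(n/\Lambda).
\end{equation}

\emph{4) Many runs imply slow cooling.} A \emph{segment} begins at a pulse $k$ and ends just before the next pulse, or at time $n$. Let $L$ be its length and $D=\mu_k-\mu_{k+L}'$ its \emph{drop}. Let $m$ count its times, other than the first, that are cold or have a new leader. The $n_0$ times that belong to no segment are all cold. Summing over the segments,
\begin{equation}\label{eq:seg}
\sum_k(\mu_k-\mu_k')\le\sum D+\log\Bigl(1+\sum_kp_k\Bigr),\qquad R\le n_0+\sum(m+1)+2\,\#\{\text{exceptional times}\}.
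\end{equation}

The drop is the sum of $\mu_t-\mu_{t+1}'$ over the times $t$ of the segment. This term is zero if $t$ is cold, and it is at most $w(\lambda_t+1)-w(\lambda_t)$ otherwise. The age starts at zero, and it increases only at the $L-1-m$ steps not counted by $m$, each time by one. Thus $\lambda_t\le\min\{t-k,L-m-1\}$, and convexity gives
\[
D\le w(L-m)+m\,w'(L-m)=w(L)\psi(m/L),\qquad\psi(u)=(1-u)^{\kappa-1}\bigl(1+(\kappa-1)u\bigr).
\]
Since $\psi'(u)=-\kappa(\kappa-1)u(1-u)^{\kappa-2}$, we have $\psi(u)\le1-c_1u^2$ on $[0,1)$ for some $c_1>0$. Also $D\le\log T_k$. If the initial pulse is not exceptional, this gives $D\le S'=S+(\kappa+1)\log\Lambda$. We claim that then
\begin{equation}\label{eq:claim}
D+A(m+1)\le L\bigl(\Phi+O(1/\log\Lambda)\bigr).
\end{equation}
Let $\eta=(\log\Lambda)^{-3}$. There are three cases.
\begin{itemize}
\item If $m+1\le\eta L$, then $1\le\eta L$. Hence $D\le L\Phi+(\kappa+1)\eta L\log\Lambda$ and $A(m+1)\le A\eta L$, which gives \eqref{eq:claim}.
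\item If $L\le\Lambda/2$, then $D/L\le w(L)/L\le2^{1-\kappa}S/\Lambda$.
\item Otherwise $m/L\ge\eta/2$, and a weighted geometric mean of the two bounds on $D$ gives
\[
\frac DL\le\Bigl(\frac{S'}L\Bigr)^{1-1/\kappa}\Bigl(\frac{w(L)\psi(m/L)}L\Bigr)^{1/\kappa}\le\frac S\Lambda\cdot\frac{S'}S\Bigl(1-\frac{c_1\eta^2}4\Bigr)^{1/\kappa}.
\]
\end{itemize}
Each of $S'/S-1$, $1-\Phi\Lambda/S$, and $A\Lambda/S$ is $o(\eta^2)$. In the last two cases we therefore have $D/L\le\Phi-A$ for large $P$. Since $m+1\le L$, this proves \eqref{eq:claim}.

For large $P$ we have $A\le\Phi\le S$. So $An_0\le\Phi n_0$, and a segment whose initial pulse is exceptional satisfies $D+A(m+1)\le\log T_k+L\Phi$. Combining these facts with \eqref{eq:exc} and \eqref{eq:genie}--\eqref{eq:claim}, and letting $n\to\infty$, we get
\[
\CFB(P)\le\Phi/2+3\epsilon+O(1/\log\Lambda).
\]
As $\epsilon$ is arbitrary, Part i) follows.

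\subsection{Geometric Decay}
Let $\theta=\log(1/\rho)$ be large. Here $N_{k+1}=1-\rho+\rho T_k\ge\rho T_k$. Telescoping gives $G_n\le\theta+\frac1n\log(1+nP)$.

Put $\Delta_k=V_k-V_{k-1}+\theta/2$. Since $T_k\ge\rho T_{k-1}$, \eqref{eq:K0} gives $\E\Delta_k^-\le2K_0$. Telescoping again,
\[
\frac1n\sum_k\E\Delta_k^+\le\frac\theta2+2K_0+\frac{\log(1+nP)}{2n}.
\]
Bound $h(\Delta_k)$ by the cross-entropy with the density $(\theta/2+\sqrt\theta)^{-1}\exp(-2t^+/\theta-t^-/\sqrt\theta)$. Then \eqref{eq:info} yields, uniformly in $P$,
\[
\CFB(P)\le\theta/2+\log\theta+1-h(U)+O(\theta^{-1/2}).
\]

For the lower bound we use Lemma~\ref{lem:code} with $\mathcal A_n=\{1,\ldots,b\lfloor n/b\rfloor\}$ for a fixed integer $b$. In the variables $\xi_k=x_k/\sqrt{N_k}$, the integral $\mathcal V_n$ is an ordinary volume. Let $\bar s=\frac12(\theta-\log\theta)-1/\theta$. We admit all $\xi_k=\pm\sqrt\theta\,e^{s_k}$ with $s_k\ge0$ such that
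\[
b\bar s-1\le\sum s_k\le b\bar s
\]
over each of the consecutive blocks of $b$ times.

We have $N_{k+1}\le1+\rho(1+\xi_k^2)N_k$ and
\[
\log\bigl(\rho(1+\xi_k^2)\bigr)\le-\theta+\log\theta+2s_k+1/\theta .
\]
The factors $\rho(1+\xi_k^2)$ are thus bounded, and their product over a block is at most $e^{-b/\theta}<1$. So $N_k$ and $x_k^2$ are bounded by a constant depending only on $b$ and $\rho$, and the power constraint holds for large $P$.

The volume per block is at least
\[
(2\sqrt\theta)^b\,e^{b\bar s-1}\,\frac{(b\bar s)^b-(b\bar s-1)^b}{b!}.
\]
Its logarithm divided by $b$ tends to $\log(2\sqrt\theta)+\bar s+\log(e\bar s)$ as $b\to\infty$. This limit equals $\theta/2+\log\theta+1+o(1)$ as $\theta\to\infty$, which proves Part ii).

\section{Beyond Decay Rates}\label{sec:beyond}
The following family lies between the two conditions of \cite{hot}. It shows why groups of growing length are needed in \eqref{eq:crit}.

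\begin{example}
Define the tower $t_0=1$, $t_{j+1}=2^{t_j}$. Divide the positive integers into consecutive intervals $J_1,J_2,\ldots$ whose lengths $\ell_j$ are powers of two with $\ell_j\ge t_{2j}\ell_{j-1}$ for $j\ge2$. Let $\alpha_\ell=m_j/\ell_j$ on $J_j$, where $m_1\le1$ and $0<m_{j+1}\le m_j/2$. Then the capacity is bounded if, and only if,
\begin{equation}\label{eq:tower}
\text{for some $j_0\ge1$,}\qquad m_j\ge1/t_{j+j_0}\quad\text{for all }j.
\end{equation}

Assume \eqref{eq:tower}. Use groups of length one on $J_1,\ldots,J_{j_0}$, and cut each later $J_j$ into $t_{j+j_0}$ equal groups. Their length lies between $\ell_{j-1}$ and $\ell_j$, so this is a grouping. For $j>j_0+1$, a group in $J_j$ has index $i>t_{j+j_0-1}$, so
\[
a_i\ge t_{j+j_0}^{-2}=4^{-t_{j+j_0-1}}\ge4^{-i}.
\]
The finitely many earlier sums are positive, and \eqref{eq:crit} follows.

Conversely, assume \eqref{eq:crit}. Let $n_j$ be the index of the first group that starts in or after $J_j$. Then
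\[
\rho^{n_j}\le a_{n_j}\le\min\{2m_j,\ d_{n_j}/\ell_j\}.
\]
Hence at most $1+\rho^{-n_j}$ groups start in $J_j$. For a sufficiently large constant $B\ge2$, both $n_{j+1}$ and $1/m_j$ are therefore at most $2^{Bn_j}$. It follows that $2Bn_{j+1}\le2^{2Bn_j}$. By induction, $2Bn_j\le t_{j+j_0-1}$ for a suitable $j_0$, which gives \eqref{eq:tower}.
\end{example}

Thus $m_j=1/t_j$ gives a bounded capacity and $m_j=1/t_{2j}$ an unbounded one. If the $\ell_j$ grow fast enough, both sequences have $\liminf\alpha_\ell^{1/\ell}=0$ and $\limsup\alpha_\ell^{1/\ell}=1$. In the unbounded case the tails $\sum_{\ell\ge L}\alpha_\ell$ can even tend to zero as slowly as we please.

Monotonicity cannot be removed from Theorem~\ref{thm:main}. The sequence that equals one at odd lags and zero at even lags satisfies \eqref{eq:crit} with $d_i=2$, yet its capacity is unbounded \cite[Ex.~2]{hot}. For sequences that are not monotone, we have proved only the lower bound stated in Remark~1.

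\end{document}
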